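# A short proof of the scaling limit of the one-dimensional forest fire process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud and Fournier proved that the forest fire process on $\mathbb Z$, suitably rescaled, converges to an explicit limit process as the ignition rate tends to $0$. We give a short, self-contained proof of their theorem, including existence and uniqueness of the limit. We write the vacant set as a union of contributions, one for each fire, and show by induction that each contribution converges. The induction runs directly on the whole line and needs only two elementary estimates on independent coin flips.

## 1. Introduction

### 1.1 The theorem

In the forest fire process on $\mathbb Z$, all sites are initially vacant. Each site receives seeds at rate $1$ and matches at rate $\lambda\in(0,1)$. A seed makes its site occupied. A match falling on an occupied site instantly vacates the whole occupied cluster of that site.

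We use the rescaling and the coupling of [1]. Put
$$\ell=\log(1/\lambda),\qquad \varepsilon=\lambda\ell,\qquad x^\lambda=\varepsilon\lfloor x/\varepsilon\rfloor\quad(x\in\mathbb R).$$
From now on the *sites* are the points of $\varepsilon\mathbb Z$, and they receive seeds according to independent Poisson processes of rate $\ell$. Thus a site receives no seed during a time interval of length $u$ with probability $\lambda^u$.

Let $M$ be an independent Poisson process on $[0,\infty)\times\mathbb R$ with intensity $dt\,dx$. Each point $m=(t_m,x_m)$ of $M$ is a *match*, which falls at time $t_m$ on the site $x_m^\lambda$. This gives the forest fire process with time accelerated by $\ell$ and space multiplied by $\varepsilon$. It is well defined because, up to any given time, the sites that have received no seed cut the lattice into finite pieces.

Let $C^\lambda_t(x)$ be the occupied cluster of $x^\lambda$ at time $t$; it is empty if $x^\lambda$ is vacant. Let $D^\lambda_t(x)\subset\mathbb R$ be its convex hull, and put
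$$Z^\lambda_t(x)=\ell^{-1}\log\bigl(1+\#C^\lambda_t(x)\bigr).$$

For $U\subset\mathbb R$ write
$$\operatorname{gap}(U,x)=\bigl[\sup (U\cap(-\infty,x]),\ \inf (U\cap[x,\infty))\bigr].$$
The *limit forest fire process* is a family $(Z_t(x),D_t(x),H_t(x))$ with $Z,H\ge0$ such that, for all $t\ge0$ and $x\in\mathbb R$,
$$
\begin{aligned}
Z_t(x)&=\int_0^t\mathbf 1_{\{Z_s(x)<1\}}\,ds-\int_0^t\!\!\int_{\mathbb R}\mathbf 1_{\{Z_{s-}(x)=1,\ y\in D_{s-}(x)\}}\,M(ds,dy),\\
H_t(x)&=\int_0^t Z_{s-}(x)\mathbf 1_{\{Z_{s-}(x)<1\}}\,M(ds\times\{x\})-\int_0^t\mathbf 1_{\{H_s(x)>0\}}\,ds,\\
D_t(x)&=\operatorname{gap}(U_t,x),\qquad U_t=\{y: Z_t(y)<1\text{ or }H_t(y)>0\}.
\end{aligned}\tag{1}
$$
As in [1], put $\delta([a,b],[c,d])=|a-c|+|b-d|$ and $\delta(\varnothing,[a,b])=b-a$.

**Theorem A** ([1, Theorem 3]). *Almost surely, (1) has a unique solution. It is adapted to $M$. Its restriction to any bounded space-time box is constructed from finitely many matches and can be perfectly simulated.*

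**Theorem B** ([1, Theorem 5]). *For every $x\in\mathbb R$, the following limits hold in probability as $\lambda\to0$.*

*(a) For every $T>0$,*
$$\sup_{t\le T}|Z^\lambda_t(x)-Z_t(x)|+\int_0^T\delta\bigl(D^\lambda_t(x),D_t(x)\bigr)\,dt\to0 .$$

*(b) For every $t\ge0$,*
$$|Z^\lambda_t(x)-Z_t(x)|+\delta\bigl(D^\lambda_t(x),D_t(x)\bigr)\to0 .$$

These limits hold under a single coupling. They therefore give joint convergence in law at finitely many points $x_i$ in (a), and at finitely many points $(t_i,x_i)$ in (b), which is how the theorem is stated in [1].

### 1.2 Previous proofs

The proof in [1] occupies Sections 2–4 of that paper and has three stages. It first localizes the limit process to a finite box. It then localizes the discrete process, uniformly in $\lambda$, by constructing a blocking event from a prescribed pattern of matches and seeds. Finally it proves convergence in a box, using an exchangeability lemma and two auxiliary observables that count vacant sites.

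Bressaud and Fournier [2] later extended the scaling limit to renewal processes of seeds and matches. Le Cousin [3] extended it to fires that spread at finite speed. Both works also localize first. Both also need a separate analysis of the "persistent effect of microscopic fires", which follows the vacant sites near a small fire while large fires arrive alternately from the left and the right. I know of no other proof.

### 1.3 What is new

The theorems are due to Bressaud and Fournier. The contribution here is the proof, which rests on three observations.

1. **Fires can be treated one at a time.** The vacant set is exactly the union, over past fires, of the sites that the fire burnt and that have received no seed since. Each term is an independent thinning of one interval, and overlaps between terms do not matter. This removes exchangeability, the auxiliary observables and the analysis of alternating fires.

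2. **The inductive step is the theorem itself.** The interval burnt by a match $m$ is described by $(Z^\lambda_{t_m-}(x_m),D^\lambda_{t_m-}(x_m))$. So a single statement, Proposition 4, gives both the induction and the conclusion.

3. **No separate localization is needed.** Convergence of the fires up to time $s$ already provides vacant sites that stop all fires until time $s+1/4$. We introduce no finite-box process and construct no blocking event.

The proof uses no result of [1–3], but it borrows ideas from [1]: the coupling, the heuristic regrowth times, and the observation that a match blocks the limit process for half a unit of time. The last of these appears in the proof of [1, Lemma 17(iv)], where it is used to estimate the sizes of limit clusters.

## 2. The limit process

Call the time interval $(k/4,(k+1)/4]$ *slab* $k$. The *walls* of slab $0$ are the integers. For $k\ge1$, the walls of slab $k$ are the positions of the matches of slab $k-1$. The *cells* of a slab are the open intervals between its consecutive walls.

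We represent the initial condition by a fictitious match $o$, which burns the whole line at time $t_o=0$. Define the countable set
$$E=\{t_m+1: m\in M\}\cup\{2t_m-t_n: m\in M,\ n\in M\cup\{o\},\ t_n<t_m\}.$$
Almost surely, $M$ has the following property.

> **(G)** $M$ is locally finite. Its points have distinct positive times, none in $E\cup\{1\}$, and distinct non-integer positions. The walls of each slab are unbounded above and below.

**Until the last paragraph of the proof, $M$ is a fixed deterministic configuration satisfying (G).**

Each match lies in a cell of its slab. Say that $n$ *precedes* $m$ if $n$ lies in an earlier slab, or if it lies in the same slab and cell and $t_n<t_m$. A cell receives finitely many matches during its slab, so we may argue by induction along this order.

### Proof of Theorem A

For a match $m$, put
$$h_m=Z_{t_m-}(x_m),\qquad B_m=D_{t_m-}(x_m),\qquad F_m=\{x: Z_{t_m-}(x)=1,\ x_m\in D_{t_m-}(x)\}.$$
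The equations for $Z$ and $H$ in (1) amount to the following rules.

- Initially $Z=H=0$.
- $Z(x)$ increases at unit speed while it is below $1$, and $H(x)$ decreases at unit speed while it is positive.
- A match $m$ resets $Z$ to $0$ on $F_m$. If $h_m<1$, it raises $H(x_m)$ from $0$ to $h_m$.

In particular $U_t=\mathbb R$ for $t<1$. Moreover, whatever the other matches do,
$$x_m\in U_t\qquad\text{for } t_m\le t<t_m+\tfrac12 .$$
Indeed, if $h_m=1$, then $x_m\in F_m$. If $h_m<1$, then $H(x_m)$ stays positive for a time $h_m$, and $Z(x_m)$ stays below $1$ for a time $1-h_m$.

Suppose the solution has been constructed, and shown to be unique, up to time $k/4$. In any continuation, the walls of slab $k$ lie in $U_t$ throughout that slab. Hence no wall is reset. Also, for $x$ in a cell, $D_t(x)$ lies in the closure of the cell and depends only on the state in the cell.

So during slab $k$, the system (1) splits into separate systems, one for each cell, each driven by the finitely many matches in that cell. Between these matches $U_t$ decreases within the cell, so the left limits $D_{t-}(x)$ exist. Applying the rules to the matches in chronological order gives exactly one solution in each cell. This proves existence and uniqueness by induction on $k$. The construction uses only past matches, so the solution is adapted.

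To simulate the solution on $[0,T]\times[-A,A]$, enlarge $[-A,A]$ to the nearest walls of the slab containing $T$. Enlarge the result to the nearest walls of the previous slab, and continue down to slab $0$. Only the finitely many matches in this staircase region are needed, and each of them updates $Z$ and $H$ on an interval or a point (see Lemma 1 below). ∎

### Scars

Put $B_o=F_o=\mathbb R$ and $h_o=1$. For $m\in M\cup\{o\}$, call $B_m$ the *scar* of $m$, and call it *active* at time $t$ if $t_m<t<t_m+h_m$. Let
$$V_t=\text{the union of the scars active at time }t .$$
For $m\ne o$, both $B_m$ and $F_m$ lie in the closure of the cell of $m$. Hence, up to any given time, only finitely many of these sets meet a given bounded set. In particular $V_t$ is closed.

With $n$ ranging over $M\cup\{o\}$, the rules give
$$Z_t(x)=\min(1,t-\sigma_t(x)),\qquad\text{where }\ \sigma_t(x)=\max\{t_n\le t: x\in F_n\},\tag{2}$$
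$$U_t=\bigcup_{t_n\le t<t_n+1}F_n\ \cup\ \{x_n: h_n<1,\ t_n\le t<t_n+h_n\}.\tag{3}$$
By (2), every $m\in M$ satisfies $h_m>0$ and $t_m+h_m\in E$.

**Lemma 1.**

*(i) Each $m\in M$ is of one of two kinds:*

- *$h_m<1$, $B_m=\{x_m\}$ and $F_m=\varnothing$;*
- *$h_m=1$, $B_m=[L,R]$ and $(L,R)\subset F_m\subset[L,R]$, where $L$ and $R$ are positions of earlier matches and $L<x_m<R$.*

*(ii) If $t>0$ is not a match time and $x$ is not the position of a match earlier than $t$, then $D_t(x)=\operatorname{gap}(V_t,x)$. Also, $B_m=\operatorname{gap}(V_{t_m},x_m)$ for every $m\in M$.*

*(iii) Each wall of slab $k$ lies in a scar that is created by time $k/4$ and is active throughout slab $k$.*

*Proof.* (i) Assume the claim for the matches preceding $m$, and let $(a,b)$ be the cell of $m$. By (3), the set $U=U_s\cap[a,b]$ does not depend on $s$ for $s$ slightly below $t_m$. Since $t_m\notin E\cup\{1\}$, (2) shows that $x_m\in U$ if and only if $h_m<1$.

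By (3) and the induction hypothesis, $U$ is a finite union of intervals, possibly single points, whose endpoints are $a$, $b$ or positions of earlier matches. Hence $x_m\notin\partial U$.

If $x_m$ is interior to $U$, then its gap is $\{x_m\}$ and it lies in the gap of no other point. This is the first kind.

Otherwise $x_m\notin\overline U$, and its gap $[L,R]$ satisfies $L<x_m<R$ with $L,R\in\partial U$. Here $t_m\ge h_m=1$, so $a$ and $b$ are also positions of earlier matches. The points of $(L,R)$ lie outside $U$ and have the same gap as $x_m$, while the gap of a point outside $[L,R]$ does not contain $x_m$. This is the second kind.

(ii) If $t>0$ is not a match time, then (i) and (3) show that $V_t=\overline{U_t}$, and that $V_t\setminus U_t$ consists of positions of matches earlier than $t$. This gives the first formula. For the second, take $x=x_m$ and let $t\uparrow t_m$ along non-match times. Since $t_m\notin E\cup\{1\}$, no scar expires at $t_m$, so $V_t$ eventually agrees with $V_{t_m}$ on the closed cell of $m$.

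(iii) For $k=0$, use $B_o$. For $k\ge1$, the wall is $x_m$ for some $m$ in slab $k-1$, so $t_m\le k/4$ and $t_m+1/2>(k+1)/4$. If $h_m\ge1/2$, use $B_m$. If $h_m<1/2$, then by (2) we have $x_m\in F_n$ for some $n$ with $t_n=t_m-h_m$. By (i), $x_m\in B_n$ and $h_n=1$. Since $t_n+1>t_m+1/2$, we can use $B_n$. ∎

## 3. Two estimates on the seeds

Since $M$ is fixed, only the seeds are random. Limits of random variables are taken in probability as $\lambda\to0$, and "whp" means "with probability tending to $1$".

Let $B^\lambda_m=C^\lambda_{t_m-}(x_m)$ be the set of sites burnt by $m$, and put $B^\lambda_o=\varepsilon\mathbb Z$. For $t\ge t_m$, let $B^\lambda_m(t)$ be the set of sites of $B^\lambda_m$ that receive no seed during $(t_m,t]$. A site is vacant exactly when it has received no seed since some fire burnt it. Therefore
$$\{\text{sites vacant at time }t\}=\bigcup_{m\in M\cup\{o\}:\ t_m\le t}B^\lambda_m(t).\tag{4}$$
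For fixed $t>0$, the vacant set at time $t-$ is almost surely the same union restricted to $t_m<t$.

Say that a match $m$, or its scar, *converges* if
$$Z^\lambda_{t_m-}(x_m)\to h_m\qquad\text{and}\qquad\delta\bigl(D^\lambda_{t_m-}(x_m),B_m\bigr)\to0 .$$
In other words, $B^\lambda_m$ has $\lambda^{-h_m+o(1)}$ sites, and its endpoints tend to those of $B_m$. By convention, $o$ converges.

The first estimate says that a convergent scar heals at the predicted time. It requires no information about later fires.

**Lemma 2.** *Suppose that $m\in M\cup\{o\}$ converges, and let $t>t_m$.*

*(i) If $B_m$ is active at time $t$, then each neighbourhood of each point of $B_m$ meets $B^\lambda_m(t)$ whp.*

*(ii) If $B_m$ is not active at time $t$ and $t\notin E$, then each bounded set is disjoint from $B^\lambda_m(t)$ whp.*

*Proof.* Put $u=t-t_m$. The set $B^\lambda_m$ depends only on the seeds before time $t_m$. So, given $B^\lambda_m$, its sites belong to $B^\lambda_m(t)$ independently, each with probability $\lambda^u$.

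(i) Choose $v\in(u,h_m)$. Whp the neighbourhood contains at least $\lambda^{-v}$ sites of $B^\lambda_m$. Indeed, whp it contains all of $B^\lambda_m$ if $B_m$ is a point, and at least $c/\varepsilon$ sites of $B^\lambda_m$, for some $c>0$, otherwise. The claim follows because $(1-\lambda^u)^{\lambda^{-v}}\to0$.

(ii) If $m\ne o$, then $u>h_m$, because $t_m+h_m\in E$. Choose $v\in(h_m,u)$. Whp $\#B^\lambda_m\le\lambda^{-v}$, and a union bound applies since $\lambda^{u-v}\to0$. If $m=o$, then $u\ge1$. A bounded set contains $O(1/\varepsilon)$ sites, and $\lambda^u/\varepsilon\le1/\ell\to0$. ∎

The second estimate describes growth without fires.

**Lemma 3.** *Fix $\sigma\ge0$ and $J=[x-r,x+r]$ with $r>0$. Among the sites of $J$ that receive a seed during $(\sigma,\sigma+u]$, let $Y_u$ be the size of the connected component of $x^\lambda$, with $Y_u=0$ if $x^\lambda$ receives none. Then*
$$\sup_{u\ge0}\bigl|\ell^{-1}\log(1+Y_u)-\min(1,u)\bigr|\to0 .$$

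*Proof.* Let $u,v\in(0,1)$ and $N=\lceil\lambda^{-v}\rceil$, so that $N\varepsilon\to0$. Consider the $N$ consecutive sites starting at $x^\lambda$ in each direction. For small $\lambda$ they lie in $J$, and
$$\mathbb P(Y_u<N)\le N\lambda^u,\qquad \mathbb P(Y_u\ge2N)\le2(1-\lambda^u)^N .$$
The first bound tends to $0$ if $v<u$, and the second does if $v>u$. Hence $\ell^{-1}\log(1+Y_u)\to u$ for each $u\in(0,1)$.

As a function of $u\ge0$, the quantity $\ell^{-1}\log(1+Y_u)$ is nondecreasing. It lies between $0$ and $\ell^{-1}\log(2+2r/\varepsilon)$, which tends to $1$. Convergence on arbitrarily fine finite grids in $(0,1)$ therefore implies uniform convergence. ∎

## 4. Convergence

**Proposition 4.** *Let $t\notin E$ be a time in slab $k$, and let $x$ not be the position of a match earlier than $t$. Let $a$ and $b$ be walls of slab $k$, not necessarily consecutive, with $a<x<b$. Suppose that all matches of earlier slabs converge, and that so do all matches of slab $k$ that fall in $(a,b)$ before time $t$. Then:*

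*(i) there is a bounded interval that whp contains $D^\lambda_s(x)$ for all $s<t$;*

*(ii) $\sup_{s<t}|Z^\lambda_s(x)-Z_s(x)|\to0$;*

*(iii) $\delta\bigl(D^\lambda_{t-}(x),\operatorname{gap}(V_t,x)\bigr)\to0$.*

*Proof.* In this proof, "match" and "scar" refer only to those $m\in M\cup\{o\}$ with $t_m<t$.

**Step 1: shielding.** We prove the following claim.

> $(*)$ Let $K\subset(a,b)$ be a compact interval. The finitely many matches whose scars meet $K$ converge, and whp no other match burns a site of $K$.

If the scar of a match of slab $k$ meets $K$, then the match falls in $(a,b)$, because the scar lies in the closed cell of the match. So the first assertion follows from the hypothesis.

For the second, fix a slab $j\le k$. Choose walls $a_j,b_j$ of slab $j$ with $K\subset(a_j,b_j)$, taking $a_k=a$ and $b_k=b$. Choose $\rho>0$ so small that $a_j$ and $b_j$ are at distance more than $2\rho$ from $K$ and from the positions of all matches of slab $j$.

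By Lemma 1(iii), each of $a_j$ and $b_j$ lies in a scar that is created by time $j/4$ and is still active at time $(j+1)/4$. These scars converge by hypothesis. Apply Lemma 2(i) to them at time $(j+1)/4$. Whp there is a site within $\rho$ of $a_j$, and another within $\rho$ of $b_j$, that stay vacant throughout slab $j$. Once $\varepsilon<\rho$, these two sites shield $K$ from all matches of slab $j$ outside $(a_j,b_j)$.

Doing this for every $j\le k$ leaves finitely many matches to consider, and all of them converge. For each of them, $B_m\cap K=\varnothing$ implies that $B^\lambda_m\cap K=\varnothing$ whp. This proves $(*)$. With $K=\{x\}$, the same vacant sites give (i).

**Step 2: the size of the cluster.** Choose $J=[x-r,x+r]\subset(a,b)$, with $r>0$, containing no position of a match. By Lemma 1(i), a scar $B_m$ that meets $J$ contains $J$ in its interior, and this happens exactly when $x\in F_m$.

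By $(*)$, whp each such match burns every site of $J$, and no other match burns any. On this event, for all $s<t$, a site of $J$ is occupied at time $s$ if and only if it has received a seed during $(\sigma_s(x),s]$. For $s<t$, the time $\sigma_s(x)$ takes finitely many values, all deterministic. Applying Lemma 3 to each of them and using (2), we get
$$\sup_{s<t}\Bigl|\ell^{-1}\log\bigl(1+\#(C^\lambda_s(x)\cap J)\bigr)-Z_s(x)\Bigr|\to0 .$$
If $C^\lambda_s(x)\not\subset J$, then $\#(C^\lambda_s(x)\cap J)\ge r/\varepsilon-1$. On the other hand, by (i), whp $\#C^\lambda_s(x)=O(1/\varepsilon)$ uniformly in $s<t$. So deleting "$\cap\,J$" changes the logarithm by $O(1)$. Since $\ell\to\infty$, this proves (ii).

**Step 3: the endpoints of the cluster.** Suppose first that $x\in V_t$. Then $x$ is interior to an active scar, which converges by $(*)$. By Lemma 2(i), for each $\rho>0$, whp both $(x-\rho,x)$ and $(x,x+\rho)$ contain a site vacant at time $t-$. This gives (iii), because $\operatorname{gap}(V_t,x)=\{x\}$.

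Now suppose that $x\notin V_t$. The set $V_t$ is closed, and it contains $a$ and $b$ by Lemma 1(iii). Hence $\operatorname{gap}(V_t,x)=[L,R]$ with $a\le L<x<R\le b$ and $L,R\in V_t$. Each of $L$ and $R$ lies in an active scar that converges. For a point of $(a,b)$ this follows from $(*)$, and for $a$ or $b$ it follows from Lemma 1(iii).

Fix a small $\rho>0$. By Lemma 2(i), whp there are sites vacant at time $t-$ within $\rho$ of $L$ and within $\rho$ of $R$. No scar meeting $K=[L+\rho,R-\rho]$ is active at time $t$. So by $(*)$, Lemma 2(ii) and (4), whp no site of $K$ is vacant at time $t-$. Since $\rho$ is arbitrary, this proves (iii). ∎

### Proof of Theorem B

Let $m\in M$, and suppose that all matches preceding $m$ converge. Apply Proposition 4 with $(t,x)=(t_m,x_m)$ and with $(a,b)$ the cell of $m$. Letting $s\uparrow t_m$ in (ii) gives $Z^\lambda_{t_m-}(x_m)\to h_m$. Part (iii) and Lemma 1(ii) give $\delta(D^\lambda_{t_m-}(x_m),B_m)\to0$. Thus $m$ converges. By induction, **every match converges**.

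Now let $x$ not be a match position. Proposition 4 then applies to every $t>0$ outside $E$. Taking $t>T$ in (ii) gives
$$\sup_{s\le T}|Z^\lambda_s(x)-Z_s(x)|\to0\qquad\text{for every }T>0.\tag{5}$$

Call $t$ *exceptional* if it is a match time or belongs to $E$. If $t>0$ is not exceptional, then $D^\lambda_t(x)=D^\lambda_{t-}(x)$ almost surely. So (iii) and Lemma 1(ii) give
$$\Delta^\lambda_t:=\delta\bigl(D^\lambda_t(x),D_t(x)\bigr)\to0 .\tag{6}$$
Also $\Delta^\lambda_0=0$.

By (i), and because $D_t(x)$ is confined by walls, there is a constant $c$ such that whp $\Delta^\lambda_t\le c$ for all $t\le T$. There are only countably many exceptional times, so (6) and dominated convergence give $\int_0^T\mathbb E[\min(c,\Delta^\lambda_t)]\,dt\to0$. Hence
$$\int_0^T\Delta^\lambda_t\,dt\to0.\tag{7}$$

Finally, let $M$ be random again, and fix $x\in\mathbb R$ and $t\ge0$. Almost surely (G) holds, $x$ is not a match position, and $t$ is not exceptional; this includes the case $t=1$. So (5), (6) and (7) hold in conditional probability given $M$, for almost every $M$. Averaging the conditional probabilities over $M$, by dominated convergence, proves (a) and (b). ∎
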